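\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\itl}{\mathsf{ITL}^{\mathsf c}_{\Diamond}}
\newcommand{\nx}{{\circ}}
\newcommand{\ps}{\Diamond}
\newcommand{\imp}{\Rightarrow}
\newcommand{\ineg}{{\sim}}
\newcommand{\peq}{\preccurlyeq}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\St}{\operatorname{St}}
\newcommand{\sub}{\operatorname{sub}}
\newcommand{\rS}{\mathrel{S}}

\title[Decidability by cell decomposition]{Deciding the intuitionistic temporal logic of dynamical systems by cell decomposition}
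\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The logic $\itl$ consists of the intuitionistic formulas with `next', `eventually' and `everywhere' that hold in all topological spaces equipped with a continuous self-map. Fern\'andez-Duque proved it decidable by showing that every falsifiable formula has a finite quasimodel of computable size. We give a short, self-contained proof of this theorem. A countermodel is cut into finitely many cells, and the cells themselves are the worlds of the quasimodel. No labelled trees, reductions or simulations are needed, and the size bound is no larger than the original one.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{dynamical system} consists of a topological space $X$ and a continuous map $f\colon X\to X$. If propositions denote open subsets of $X$, then the topology interprets intuitionistic implication and the orbits of $f$ interpret the tenses of linear temporal logic. This note concerns the decision problem for the resulting logic.

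\subsection{Logics of dynamical systems}

Modal languages for dynamical systems go back to Artemov, Davoren and Nerode \cite{ADN} and to Kremer and Mints \cite{KM}. The classical system of the latter, dynamic topological logic, is undecidable by a theorem of Konev et al.~\cite{Konev}. Kremer \cite{Kremer} proposed an intuitionistic version with `next' and `henceforth'. Fern\'andez-Duque \cite{FD18} replaced `henceforth' by `eventually' and added a universal modality. He showed that the logic $\itl$ so obtained can express minimality and Poincar\'e recurrence, and that it is decidable.

Finite countermodels do not always exist for $\itl$. The proof in \cite{FD18} therefore uses \emph{quasimodels} \cite{FD09}, in which $f$ is replaced by a relation. It has two halves. The easier one unwinds a quasimodel into a model. The harder one \cite[\S\S 7--10]{FD18} extracts a finite quasimodel from a model. For this, finite labelled trees called \emph{moments} are organized into a universal structure, each moment is reduced to an irreducible one, and the irreducible moments are counted. Two extremal arguments then show that the greatest simulation between moments and points reaches every point and respects $f$.

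\subsection{Related work}

The completeness proofs of Di\'eguez and Fern\'andez-Duque \cite{DF18} and of Boudou et al.~\cite{BDF22} take over this finite structure of moments, and we know of no simpler construction in the literature. Boudou et al.~\cite{BDF17} proved decidability over posets with a monotone map, but in the presence of the universal modality this class has a different logic \cite{FD18}. Men\'endez Turata \cite{MT} gave a cyclic calculus for intuitionistic linear temporal logic, and Zenger \cite{Zenger} surveys the area.

The closest precedent for our approach is the work of Aguilera et al.~\cite{ADFM} on G\"odel temporal logic, where the intuitionistic order is linear. They obtain a finite quasimodel as a quotient of a model, enlarging the induced successor relation. We obtain such a quotient for arbitrary topological spaces.

\subsection{Our results}

We give a new proof that $\itl$ has the effective finite quasimodel property (Theorem~\ref{ThmFQP}) and is decidable (Theorem~\ref{ThmDec}). Label each point of a model with the subformulas true there. Since truth sets are open, a point can only be approached by points with the same or a larger label. Working from large labels to small ones, we may therefore partition the space into finitely many cells so that, between cells with \emph{different} labels, a cell that meets the closure of another lies inside that closure. The cells are ordered by this relation. Taking preimages under $f$ of their open stars then gives the confluence property that a quasimodel requires. These steps, Lemmas~\ref{LemCells} and~\ref{LemStar} and Proposition~\ref{PropQuotient}, replace the whole of \cite[\S\S 7--10]{FD18}.

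Several ingredients are borrowed. The definition of quasimodel and the unwinding in \S\ref{SecLimit} are Fern\'andez-Duque's \cite{FD09,FD18}; we reprove the unwinding, using a coarser topology. The observation that strictly growing labels bound the height of a structure, and hence its size, appears in \cite{FD18,BDF17} and in the shallow models of Balbiani et al.~\cite{BDF21}. Our condition on cells is a weakening of the frontier condition of stratification theory, whose counterpart for Kripke frames is the notion of a tuned partition (see \cite{Shap}). Refining a partition one layer at a time is a familiar device for frames of finite height. None of the proofs below relies on a cited result.

\subsection*{Layout}
\begin{itemize}[align=left,leftmargin=3em]
\item[\S\ref{SecSyntax}.] The logic $\itl$.
\item[\S\ref{SecQuasi}.] Quasimodels.
\item[\S\ref{SecLimit}.] Unwinding a quasimodel into a model.
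\item[\S\ref{SecCells}.] Cutting a model into finitely many cells.
\item[\S\ref{SecQuotient}.] The quasimodel of cells, and decidability.
\item[\S\ref{SecConc}.] Concluding remarks.
\end{itemize}

\section{Syntax and Semantics}\label{SecSyntax}

We write $A^\circ$ for the interior of a set $A$, $\overline A$ for its closure and $\#A$ for its cardinality. \emph{Formulas} are built from countably many variables $p$ by
\[
\varphi,\psi ::= \bot \mid p \mid \varphi\wedge\psi \mid \varphi\vee\psi \mid \varphi\imp\psi \mid \nx\varphi \mid \ps\varphi \mid \forall\varphi ,
\]
and $\ineg\varphi$ abbreviates $\varphi\imp\bot$. The set of subformulas of $\varphi$ is $\sub(\varphi)$.

\begin{defn}
A \emph{model} is a dynamical system $(X,f)$ together with an open set $\val p\subseteq X$ for each variable $p$. Every formula receives an open truth set by the clauses
\begin{align*}
\val\bot&=\varnothing, & \val{\varphi\imp\psi}&=\big((X\setminus\val\varphi)\cup\val\psi\big)^\circ,\\
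\val{\varphi\wedge\psi}&=\val\varphi\cap\val\psi, & \val{\nx\varphi}&=f^{-1}\val\varphi,\\
\val{\varphi\vee\psi}&=\val\varphi\cup\val\psi, & \val{\ps\varphi}&=\textstyle\bigcup_{n<\omega}f^{-n}\val\varphi,
\end{align*}
and $\val{\forall\varphi}$ is $X$ if $\val\varphi=X$ and is empty otherwise. The model \emph{falsifies} $\varphi$ if $\val\varphi\ne X$. The logic $\itl$ is the set of formulas that no model falsifies.
\end{defn}

Throughout, $\Sigma$ is a finite, non-empty set of formulas closed under subformulas, and $s=\#\Sigma$.

\section{Quasimodels}\label{SecQuasi}

The following is the notion of quasimodel from \cite[\S 5]{FD18}, with its conditions gathered into one list. A \emph{path} for a relation $S$ is a non-empty sequence $w_0\rS w_1\rS\cdots$, finite or infinite.

\begin{defn}\label{DefQuasi}
A \emph{$\Sigma$-quasimodel} is a tuple $(W,\peq,S,\ell)$, where $(W,\peq)$ is a poset of \emph{worlds}, $S\subseteq W\times W$, and each world $w$ has a \emph{label} $\ell(w)\subseteq\Sigma$. The conditions below must hold for every $w\in W$, whenever the formulas involved belong to $\Sigma$.
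\begin{enumerate}[label=(Q\arabic*),leftmargin=3.2em]
\item\label{QMon} If $v\peq w$, then $\ell(w)\subseteq\ell(v)$.
\item\label{QBool} $\bot\notin\ell(w)$; $\varphi\wedge\psi\in\ell(w)$ iff both $\varphi$ and $\psi$ are in $\ell(w)$; and $\varphi\vee\psi\in\ell(w)$ iff at least one of them is.
\item\label{QImp} $(\varphi\imp\psi)\in\ell(w)$ iff every $v\peq w$ with $\varphi\in\ell(v)$ has $\psi\in\ell(v)$.
\item\label{QAll} $\forall\varphi\in\ell(w)$ iff $\varphi\in\ell(v)$ for all $v\in W$.
\item\label{QStep} There is some $w'$ with $w\rS w'$. For every such $w'$, we have $\nx\varphi\in\ell(w)$ iff $\varphi\in\ell(w')$, and $\ps\varphi\in\ell(w)$ iff $\varphi\in\ell(w)$ or $\ps\varphi\in\ell(w')$.
\item\label{QEv} If $\ps\varphi\in\ell(w)$, then some finite path from $w$ ends in a world $v$ with $\varphi\in\ell(v)$.
\item\label{QConf} If $v\peq w\rS w'$, then there is $v'$ with $v\rS v'\peq w'$.
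\end{enumerate}
The quasimodel \emph{falsifies} $\varphi\in\Sigma$ if $\varphi\notin\ell(w)$ for some world $w$.
\end{defn}

\section{Producing Models from Quasimodels}\label{SecLimit}

Fix a $\Sigma$-quasimodel $(W,\peq,S,\ell)$. An infinite path $\vec w=(w_i)_{i<\omega}$ is \emph{realizing} if, whenever $\ps\varphi\in\ell(w_i)$, there is $j\ge i$ with $\varphi\in\ell(w_j)$.

\begin{lem}\label{LemExtend}
Every finite path is an initial segment of a realizing path.
\end{lem}

\begin{proof}
Let $\varphi_0,\varphi_1,\ldots$ list each member of $\Sigma$ infinitely often. We extend the path in rounds. In round $n$, first append any successor of the last world. If $\ps\varphi_n$ is in the label of this successor, use \ref{QEv} to continue to a world whose label contains $\varphi_n$. Let $\vec w$ be the resulting infinite path.

Suppose that $\ps\varphi\in\ell(w_i)$ but $\varphi\notin\ell(w_j)$ for all $j\ge i$. By \ref{QStep}, $\ps\varphi\in\ell(w_j)$ for all $j\ge i$. Then any round $n\ge i$ with $\varphi_n=\varphi$ ends at some $w_j$ with $j\ge i$ and $\varphi\in\ell(w_j)$, a contradiction.
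\end{proof}

Let $P$ be the set of realizing paths and let $\sigma\colon P\to P$ delete the first world. For $\varphi\in\Sigma$ put
\[
E_\varphi=\{\vec w\in P:\varphi\in\ell(w_0)\}.
\]
Give $P$ the topology generated by the sets $\sigma^{-i}E_\varphi$, for $i<\omega$ and $\varphi\in\Sigma$. Then $\sigma$ is continuous, and every neighborhood of a path $\vec w$ includes, for some $n$, the set
\[
N_n(\vec w)=\{\vec v\in P:\ell(w_i)\subseteq\ell(v_i)\text{ for all }i\le n\}.
\]
The \emph{limit model} is $(P,\sigma)$, with $\val p=E_p$ for $p\in\Sigma$ and $\val p=\varnothing$ for all other variables.

\begin{prop}\label{PropLimit}
In the limit model, $\val\varphi=E_\varphi$ for all $\varphi\in\Sigma$. The limit model falsifies every formula that the quasimodel falsifies.
\end{prop}

\begin{proof}
By Lemma~\ref{LemExtend} every world begins a realizing path, so
\begin{equation}\label{EqAll}
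E_\varphi=P\quad\text{iff}\quad\varphi\in\ell(w)\text{ for all }w\in W.
\end{equation}
Hence the second claim follows from the first, which we prove by induction on $\varphi$. Variables are immediate. For $\bot,\wedge,\vee$ use \ref{QBool}, for $\nx$ use \ref{QStep}, and for $\forall$ use \ref{QAll} and \eqref{EqAll}.

\smallskip\noindent\emph{Case $\varphi=\ps\psi$.} If $\ps\psi\in\ell(w_0)$, then $\psi\in\ell(w_j)$ for some $j$, as $\vec w$ is realizing. Conversely, if $\psi\in\ell(w_j)$, then \ref{QStep} puts $\ps\psi$ in $\ell(w_j),\ell(w_{j-1}),\ldots,\ell(w_0)$ in turn. So $E_\varphi=\bigcup_j\sigma^{-j}E_\psi=\val\varphi$.

\smallskip\noindent\emph{Case $\varphi=\psi\imp\theta$.} The set $E_\varphi$ is open, and it is disjoint from $E_\psi\setminus E_\theta$ by \ref{QImp}. Hence $E_\varphi\subseteq\val\varphi$. Now let $\vec w\in P\setminus E_\varphi$. By \ref{QImp} there is $v_0\peq w_0$ with $\psi\in\ell(v_0)$ and $\theta\notin\ell(v_0)$. Given $n$, repeated use of \ref{QConf} yields a path $v_0,\ldots,v_n$ with $v_i\peq w_i$ for all $i\le n$. Extend it to a realizing path $\vec v$. Then $\vec v\in E_\psi\setminus E_\theta$, and $\vec v\in N_n(\vec w)$ by \ref{QMon}. So every neighborhood of $\vec w$ meets $\val\psi\setminus\val\theta$, which means that $\vec w\notin\val\varphi$.
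\end{proof}

\section{Cells}\label{SecCells}

Now fix a model based on $(X,f)$, and label each $x\in X$ by
\[
\ell(x)=\{\varphi\in\Sigma:x\in\val\varphi\}.
\]
If all points of a non-empty set $B$ have the same label, we call it $\ell(B)$. For such a set,
\begin{equation}\label{EqClosure}
x\in\overline B\quad\text{implies}\quad\ell(x)\subseteq\ell(B),
\end{equation}
because for each $\varphi\in\ell(x)$ the open set $\val\varphi$ must meet $B$. Define $b_0=1$ and $b_{k+1}=2^{s+b_k}$.

\begin{lem}\label{LemCells}
There is a partition $W$ of $X$ into at most $b_s$ non-empty sets, called \emph{cells}, such that $\ell$ is constant on each cell and, for all cells $A$ and $B$,
\begin{equation}\label{EqFrontier}
\text{if }\ell(A)\ne\ell(B)\text{ and }A\text{ meets }\overline B,\text{ then }A\subseteq\overline B.
\end{equation}
\end{lem}

\begin{proof}
We create the cells in stages $k=0,\ldots,s$. Stage $k$ partitions the set of points at which exactly $k$ formulas of $\Sigma$ fail. Two such points go into the same cell iff they have the same label and, for every cell $B$ from an earlier stage, both or neither of them lie in $\overline B$.

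If $\ell(A)\ne\ell(B)$ and $A$ meets $\overline B$, then $\ell(A)\subsetneq\ell(B)$ by \eqref{EqClosure}. So $B$ was created at an earlier stage than $A$, and therefore $A\subseteq\overline B$.

Let $c_k$ be the number of cells after stage $k$. Then $c_0\le1$. A cell of stage $k+1$ is determined by a label other than $\Sigma$ and a set of earlier cells, so $c_{k+1}\le c_k+(2^s-1)2^{c_k}\le2^{s+c_k}$. Thus $c_s\le b_s$.
\end{proof}

Fix such a partition $W$, and write $[x]$ for the cell containing $x$.

\begin{defn}
For cells $A$ and $B$, put $B\peq A$ if either $B=A$, or $\ell(B)\ne\ell(A)$ and $A\subseteq\overline B$. The \emph{star} of $A$ is
\[
\St(A)=X\setminus\bigcup\big\{\overline C: C\in W\text{ and }A\cap\overline C=\varnothing\big\}.
\]
A point $y$ \emph{fits} $A$ if $y\in\St(A)$ and $\ell(y)=\ell(A)$.
\end{defn}

\begin{lem}\label{LemStar}
Let $A$ and $B$ be cells.
\begin{enumerate}[label=\textup{(\alph*)}]
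\item\label{ItOrder} If $B\peq A$, then $A\subseteq\overline B$ and $\ell(A)\subseteq\ell(B)$. The relation $\peq$ is a partial order.
\item\label{ItOpen} $\St(A)$ is open and includes $A$. In particular, every point fits its own cell.
\item\label{ItFit} Every $y\in\St(A)$ fits some cell $C\peq A$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{ItOrder} By \eqref{EqClosure}, distinct cells satisfy $B\peq A$ iff $\overline A\subseteq\overline B$ and $\ell(A)\subsetneq\ell(B)$. This condition is transitive and irreflexive.

\ref{ItOpen} The complement of $\St(A)$ is a finite union of closed sets disjoint from $A$.

\ref{ItFit} If $\ell(y)=\ell(A)$, take $C=A$. Otherwise take $C=[y]$, which $y$ fits by \ref{ItOpen}. Since $y\in\St(A)\cap\overline C$, the set $\overline C$ meets $A$. By \eqref{EqFrontier}, $C\peq A$.
\end{proof}

\section{Producing Finite Quasimodels from Models}\label{SecQuotient}

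We keep the model and its cells, and define a relation on $W$ by
\[
A\rS B\quad\text{iff}\quad f(x)\text{ fits }B\text{ for some }x\in A.
\]

\begin{prop}\label{PropQuotient}
$(W,\peq,S,\ell)$ is a $\Sigma$-quasimodel. It falsifies every formula of $\Sigma$ that the model falsifies.
\end{prop}

\begin{proof}
The labels of cells are exactly the labels of points. This gives the second claim, as well as \ref{QBool} and \ref{QAll}. Lemma~\ref{LemStar}\ref{ItOrder} shows that $\peq$ is a partial order satisfying \ref{QMon}.

\smallskip\noindent\ref{QImp} If $(\varphi\imp\psi)\in\ell(A)$ and $B\peq A$, then $\varphi\imp\psi$ holds at the points of $B$ by \ref{QMon}, so $\varphi\in\ell(B)$ implies $\psi\in\ell(B)$. If $(\varphi\imp\psi)\in\Sigma\setminus\ell(A)$, then $\St(A)$ is a neighborhood of a point where $\varphi\imp\psi$ fails, so it contains some $y\in\val\varphi\setminus\val\psi$. By Lemma~\ref{LemStar}\ref{ItFit}, $y$ fits some $B\peq A$. Then $\varphi\in\ell(B)$ and $\psi\notin\ell(B)$.

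\smallskip\noindent\ref{QStep} We have $[x]\rS[f(x)]$ for all $x$, so every cell has a successor. If $A\rS B$, then $\ell(A)=\ell(x)$ and $\ell(B)=\ell(f(x))$ for some $x$. The two equivalences now follow from $\val{\nx\varphi}=f^{-1}\val\varphi$ and $\val{\ps\varphi}=\val\varphi\cup f^{-1}\val{\ps\varphi}$.

\smallskip\noindent\ref{QEv} If $\ps\varphi\in\ell([x])$, then $f^n(x)\in\val\varphi$ for some $n$, and $[x],[f(x)],\ldots,[f^n(x)]$ is a path as required.

\smallskip\noindent\ref{QConf} Suppose that $B\peq A\rS A'$. The set $f^{-1}(\St(A'))$ is open, and it meets $A$ because $A\rS A'$. Since $A\subseteq\overline B$, it contains a point $y\in B$. By Lemma~\ref{LemStar}\ref{ItFit}, $f(y)$ fits some $B'\peq A'$. Then $B\rS B'\peq A'$.
\end{proof}

\begin{thm}\label{ThmFQP}
Let $\varphi$ be a formula, $\Sigma=\sub(\varphi)$ and $s=\#\Sigma$. Some model falsifies $\varphi$ if and only if some $\Sigma$-quasimodel with at most $b_s$ worlds does.
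\end{thm}

\begin{proof}
From left to right use Lemma~\ref{LemCells} and Proposition~\ref{PropQuotient}. From right to left use Proposition~\ref{PropLimit}.
\end{proof}

\begin{thm}\label{ThmDec}
The logic $\itl$ is decidable.
\end{thm}

\begin{proof}
Given $\varphi$, compute $b_s$ and list the finitely many tuples $(W,\peq,S,\ell)$ with $W=\{1,\ldots,n\}$, $n\le b_s$, and labels included in $\sub(\varphi)$. Each condition of Definition~\ref{DefQuasi} can be checked on such a tuple, \ref{QEv} being reachability in a finite graph. By Theorem~\ref{ThmFQP}, $\varphi\in\itl$ iff none of the tuples is a quasimodel falsifying $\varphi$.
\end{proof}

\section{Concluding Remarks}\label{SecConc}

We first compare the bounds, and then explain the two choices on which the construction depends: the exemption of equal labels in \eqref{EqFrontier}, and the use of fitting in the definition of $S$.

\begin{remark}
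Write $2^m_0=m$ and $2^m_{k+1}=2^{2^m_k}$. Since $s+b_{k+1}\le2^{s+b_k+1}$, induction on $k$ gives $s+b_k\le2^{s+k+1}_k$. Hence $b_s=2^{s+b_{s-1}}\le2^{2s}_s$, which is at most the bound $2^{(s+1)s}_s$ stated in \cite[\S 10]{FD18}.
\end{remark}

\begin{remark}
One cannot ask for \eqref{EqFrontier} to hold between all cells. Unions of cells would then be closed under the topological operations, whereas a single open set can generate an infinite Heyting algebra \cite{Nishimura}. Cells with equal labels may thus approach one another in ways that $\peq$ does not record. The next example shows how $S$ makes up for this.
\end{remark}

\begin{exam}
Let $X=\{x,x',y,y',z\}$ have the basis $\{x'\}$, $\{x,x'\}$, $\{y'\}$, $\{z\}$, $\{y,y',z\}$. Let $f(x)=y$ and $f(x')=y'$, and let $f$ send the other points to $z$. Take $\Sigma=\{p,q\}$, with $\val p=\{x',z\}$ and $\val q=\{y,y',z\}$. The points $y$ and $y'$ have the same label, but only $y$ lies in the closure of $\{z\}$, so all cells are singletons. We have $[x']\peq[x]$ and $[y']\not\peq[y]$. The relation induced by $f$ on cells therefore violates \ref{QConf}. However, $y'$ fits $[y]$, so our definition supplies the missing edge $[x']\rS[y]$.
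\end{exam}

The proof does not settle two problems raised in \cite{FD18}. Our bound is still a tower of exponentials, so the complexity of $\itl$ is left undetermined. Also, to track Kremer's `henceforth' along a path one would like labels to record membership in $\bigcap_n f^{-n}\val\varphi$. This set need not be open, and then \eqref{EqClosure} fails. The cell construction suggests the following forms of these problems.

\begin{question}
Can the bound $b_s$ in Theorem~\ref{ThmFQP} be replaced by an elementary function of $s$?
\end{question}

\begin{question}
Is there a finite cell decomposition that also accounts for `henceforth'?
\end{question}

\end{document}
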